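\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cU{\mathcal{U}}
\newcommand\tle{\trianglelefteq}
\newcommand\tge{\trianglerighteq}
\DeclareMathOperator{\ord}{ord}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem*{Problem*}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Elliptic Operators and Hilbert's Seventeenth Problem}
\author{Claude}
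\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert's seventeenth problem for differential operators asks whether nonnegativity can always be certified by a sum of squares with a denominator. We solve it for elliptic operators on closed manifolds with finite fundamental group: for every nonnegative elliptic operator $P$ there is an invertible elliptic operator $Q$ such that $Q^*PQ$ is a sum of squares of differential operators. This fails on every closed manifold with positive first Betti number. On an arbitrary closed manifold it holds for elliptic operators that are uniformly positive with coefficients in all flat unitary bundles.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed connected manifold of positive dimension with a smooth positive density, and let $E$ be a hermitian vector bundle on $M$. A differential operator $P$ on $E$ is called \textit{nonnegative} if $\langle Pu,u\rangle\geq0$ for all smooth sections $u$, where the bracket is the $L^2$ product. It is called a \textit{sum of squares} if
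\[P=A_1^*A_1+\ldots+A_k^*A_k\]
for some differential operators $A_i$ with formal adjoints $A_i^*$. Every sum of squares is nonnegative. Nonnegativity is a global property, whereas a sum of squares identity can be verified in a neighbourhood of each point.

Many inequalities in geometry and analysis are proved by such identities. Bochner's vanishing theorem comes from the formula $\Delta=\nabla^*\nabla+\mathrm{Ric}$. The ground state representation, which goes back to Jacobi, writes every nonnegative real scalar elliptic operator of order two as a sum of squares. The latter depends on the positivity of the lowest eigenfunction, which is lost for systems and in higher order. In fact the conclusion is lost too: the principal symbol of a sum of squares is a sum of squares of polynomials, and Hilbert showed that a positive definite form need not be one.

For polynomials, Artin \cite{Art} repaired this by allowing denominators. Schm\"udgen \cite[\S 4.1]{S3} proposed to look for the analogous theorem in noncommutative $*$-algebras. He pointed out that the denominator has to be restricted if the identity is to imply nonnegativity. For polynomial differential operators the question is posed by Savchuk and Schm\"udgen \cite{SS} and, for positive definite operators and invertible denominators, by Hastings \cite[Conjecture 1]{Has}. On a closed manifold it reads as follows.

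\begin{Problem*}
Let $P$ be nonnegative. Is there a differential operator $Q$, bijective on $C^\infty(E)$, such that $Q^*PQ$ is a sum of squares?
\end{Problem*}

The closest earlier results that we know of are these:
\begin{itemize}
\item Strictly positive elliptic polynomials, that is, operators with constant coefficients, become sums of squares after multiplication by a power of $1+|\xi|^2$ \cite{Rez}. A hermitian version for principal symbols is in \cite{DAn}.
\item Strictly positive elliptic elements of Weyl algebras and of enveloping algebras have representations with denominators, subject to a parity condition on the order \cite{S1,S2}. See also \cite{Nah,S4}.
\item In group algebras, property (T) and the vanishing of unitary cohomology are detected by sum of squares identities for combinatorial Laplacians \cite{Oza,BN}.
\end{itemize}
The theorems in the second item exclude operators with a kernel, and hence sharp inequalities. Their proofs clear denominators by means of the Ore condition, which is not available for the powers of a Laplacian on a general manifold.

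We answer the question for elliptic operators of any order, on any bundle, with smooth coefficients and with an arbitrary kernel (Theorem \ref{thm:main}).

\begin{Thm*}
Assume that $M$ has finite fundamental group. An elliptic differential operator $P$ on $E$ is nonnegative if and only if there is an elliptic differential operator $Q$, bijective on $C^\infty(E)$, such that $Q^*PQ$ is a sum of squares.
\end{Thm*}

For instance, let $\lambda$ be the least eigenvalue of the Hodge Laplacian on $k$-forms for a smooth metric on such a manifold. Then $Q^*\Delta Q=\sum A_i^*A_i+\lambda Q^*Q$ with $Q$ invertible. Thus the optimal spectral bound, and with it the vanishing of a Betti number, always follows from an identity of Bochner type. The identity depends on the metric, and we obtain no bound for its order.

Some topological hypothesis is needed, since the theorem is false whenever $b_1(M)>0$ (Example \ref{exp:betti}). For arbitrary $M$ we prove that the powers of one fixed Laplacian are denominators for all elliptic operators that are uniformly positive on all flat unitary bundles (Theorem \ref{thm:positiv}). We do not decide whether the theorem above extends to some infinite fundamental groups. Nor do we treat non-elliptic operators or the Weyl algebra.

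Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:symbols} we show that, after multiplication by a denominator, G\aa rding's inequality has a sum of squares proof. By duality, the remaining obstructions are linear functionals that are nonnegative on squares. Section \ref{sec:functionals} shows that those of moderate growth come from sections of flat bundles. From this we derive a Nullstellensatz in Section \ref{sec:null} and a strict Positivstellensatz in Section \ref{sec:positiv}. They are combined in Section \ref{sec:kernel} to deal with the kernel.

\section{Preliminaries and Notation}\label{sec:prelim}
An \textit{operator} is a differential operator with smooth coefficients between hermitian bundles. It is \textit{symmetric} if it equals its formal adjoint. A \textit{row} is an operator from $E$ to the trivial line bundle. Since every hermitian bundle embeds isometrically into a trivial one, the sums of squares on $E$ are the operators $A^*A$, where $A$ has an arbitrary target. We write $H\preceq H'$ if $H'-H$ is a sum of squares. This relation is preserved by $H\mapsto B^*HB$, and for $\epsilon>0$ we have
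\begin{equation}\label{eq:cs}
\pm(A^*B+B^*A)\preceq\epsilon A^*A+\epsilon^{-1}B^*B.
\end{equation}
Principal symbols are normalized so that they respect adjoints. In particular $\ord(A^*A)=2\ord A$. The letter $C$ stands for positive constants.

We fix a real analytic structure and an analytic Riemannian metric on $M$. There is an analytic embedding of $M$ into a euclidean space \cite{Gra}. The gradients $Y_i$ of its coordinates span $TM$. Applying $(\sum Y_i\otimes Y_i^\flat)^{-1/2}$ to them gives real analytic vector fields $X_1,\ldots,X_\nu$ with
\[\sum_i\xi(X_i)^2=|\xi|^2\quad\text{for all }\xi\in T^*M.\]
Every hermitian bundle is isometric to an analytic subbundle of some $M\times\C^r$, as one sees by approximating a smooth projection. A change of density amounts to conjugating all operators by a positive function. We may and will therefore assume that the density is the Riemannian one and that $E$ is such a subbundle. The components $\iota_1,\ldots,\iota_r$ of the inclusion $\iota$ are rows with $\sum\iota_i^*\iota_i=1$.

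For a word $\alpha$ in $1,\ldots,\nu$ let $X^\alpha$ be the corresponding product of vector fields, acting componentwise on $\C^r$-valued functions. Let $\nabla_k$ be the column of all $X^\alpha\iota$ with $|\alpha|\leq k$, and let
\[\Lambda_k=\nabla_k^*\nabla_k.\]
Then $1=\Lambda_0\preceq\Lambda_1\preceq\ldots$, and $\Lambda_k$ has principal symbol $|\xi|^{2k}$.

\begin{Remark}\label{rem:factor}
Since $\xi=\sum\xi(X_i)X_i^\flat$, induction on the order shows that an operator $A$ on $E$ has the form $\sum_{|\alpha|\leq\ord A}F_\alpha X^\alpha\iota$ with bundle maps $F_\alpha$. Hence, if $\ord A\leq j+k$, then $A=B\nabla_k$ with $\ord B\leq j$. Likewise, an operator on a trivial bundle that kills the constant sections has the form $A=Bd$, where $d$ is the exterior derivative. In both cases $B$ can be chosen analytic if $A$ is.
\end{Remark}

\begin{Lemma}\label{lem:bounds}
Let $H$ be a symmetric operator on $E$.
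\begin{enumerate}[(i)]
\item If $F$ is a bundle map of norm less than $c$ at every point, then $F^*F\preceq c^2$.
\item If $\ord H\leq2k$, then $H\preceq C\Lambda_k$ for some $C$.
\item If $\ord H\leq2k-1$ and $\epsilon>0$, then $H\preceq\epsilon\Lambda_k+C$ for some $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $c^2-F^*F$ has a smooth square root, which gives (i). By Remark \ref{rem:factor} it follows that $A^*A\preceq C\Lambda_j$ whenever $\ord A\leq j$. If $\ord H\leq j+k$, we write $H=A^*\nabla_k$ with such an $A$, and \eqref{eq:cs} yields
\[H\preceq\epsilon\Lambda_k+C_\epsilon\Lambda_j.\]
Taking $j=k$ proves (ii). Taking $j=k-1$ reduces (iii) to the case $H=\Lambda_{k-1}$, which is trivial for $k=1$. For $k\geq2$ we take $j=k-2$ and get $\Lambda_{k-1}\preceq\epsilon\Lambda_k+C_\epsilon\Lambda_{k-2}$. By induction $C_\epsilon\Lambda_{k-2}\preceq\frac12\Lambda_{k-1}+C$, and the claim follows.
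\end{proof}

A \textit{flat bundle} $\cF$ is a bundle of Hilbert spaces, possibly of infinite dimension, with locally constant unitary transition maps. Flat bundles correspond to unitary representations of $\pi_1(M)$. Every operator on $E$ acts on sections of $E\otimes\cF$, compatibly with products and adjoints. So a sum of squares is nonnegative on every $E\otimes\cF$.

An element $e$ of a convex cone $\mathcal C$ in a real vector space is an \textit{order unit} if for every vector $v$ there is a $C>0$ with $Ce-v\in\mathcal C$. We use the following form of the Hahn--Banach theorem: if $e$ is an order unit and $v\notin\mathcal C$, then some linear functional $\phi$ is nonnegative on $\mathcal C$ and satisfies $\phi(e)=1$ and $\phi(v)\leq0$.

\section{Symbols and Sums of Squares}\label{sec:symbols}
A \textit{symbol} of degree $k$ is a family of bundle maps that depends smoothly on $x\in M$ and is a homogeneous polynomial of degree $k$ in $\xi\in T_x^*M$. We call it positive definite if it is so for all $\xi\neq0$.

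\begin{Def}
A symbol $p$ of degree $2k$ is \textit{formally positive} if $p=\delta|\xi|^{2k}+a^*a$ for some $\delta>0$ and some symbol $a$ of degree $k$.
\end{Def}

This property is preserved under multiplication by $|\xi|^2$. The term $\delta|\xi|^{2k}$ leaves room to absorb everything of lower order.

\begin{Lemma}\label{lem:garding}
If $H$ is symmetric of order $2k>0$ with formally positive principal symbol, then $\Lambda_k\preceq C(H+c)$ for some $C,c>0$. If moreover $H\succeq0$, we can take $c=1$.
\end{Lemma}

\begin{proof}
Choose $A$ with principal symbol $a$. Then $\delta\Lambda_k+A^*A-H$ has order less than $2k$. By Lemma \ref{lem:bounds} it is $\preceq\frac\delta2\Lambda_k+c$ for some $c\geq1$. If $H\succeq0$, then $H+c\preceq c(H+1)$.
\end{proof}

Kummer \cite[\S 6]{Kum} showed that a positive definite matrix form becomes, after multiplication by a suitable denominator, a sum of squares whose summands generate all forms of their degree. This is formal positivity at a single point. We need to prescribe the denominator, and for this we use a special case of a theorem of Scherer and Hol.

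\begin{Thm}[\cite{SH}]\label{thm:sh}
A real symmetric matrix polynomial that is positive definite on the unit sphere agrees there with $b^{\mathrm T}b$ for some real matrix polynomial $b$.
\end{Thm}

The same holds for a hermitian matrix polynomial, with $b^*b$, because a hermitian matrix is a fixed compression of its realification.

\begin{Lemma}\label{lem:symbol}
If $p$ is a positive definite symbol of degree $2m$, then $|\xi|^{2n}p$ is formally positive for all large $n$.
\end{Lemma}

\begin{proof}
Choose $\delta>0$ such that $p-2\delta|\xi|^{2m}$ is positive definite, and fix $x\in M$. On the unit sphere of $T_x^*M$ we have $p_x-2\delta=b^*b$. Since $p_x$ is even, this also equals $b_0^*b_0+b_1^*b_1$, where $b_0$ and $b_1$ are the even and odd parts of $b$. Homogenizing with powers of $|\xi|^2$ we obtain
\[|\xi|^{2n}(p_x-2\delta|\xi|^{2m})=a^*a\]
for some $n$ and some homogeneous $a$. In orthonormal frames near $x$ we therefore have
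\[|\xi|^{2n}(p_y-\delta|\xi|^{2m})=a^*a+z^*(\delta+G(y))z,\qquad z=\xi^{\otimes(n+m)}\otimes\mathrm{id},\]
where $G$ is a smooth hermitian matrix with $G(x)=0$. Near $x$ the matrix $\delta+G(y)$ has a smooth square root. Now cover $M$ by finitely many such neighbourhoods, pass to a common $n$, and use functions $\chi_i$ subordinate to the cover with $\sum\chi_i^2=1$.
\end{proof}

\begin{Def}
An operator $L$ on $E$ is \textit{admissible} if it is analytic, satisfies $L\succeq1$, and has principal symbol $|\xi|^\ell$ for some even $\ell>0$.
\end{Def}

\begin{Example}
The operator $\Lambda_1$ is admissible. So is $1+\Delta$, where $\Delta$ is the Hodge Laplacian of our metric on forms of any degree.
\end{Example}

\begin{Remark}\label{rem:admissible}
Let $L$ be admissible. Then $L$ is bijective on $C^\infty(E)$. A real polynomial $f$ that is nonnegative on $[1,\infty)$ has the form $s_0+(t-1)s_1$ with sums of squares $s_0,s_1$. Thus $f(L)\succeq0$. In particular $1\preceq L^{2n}\preceq L^n\Lambda_kL^n$, and Lemma \ref{lem:garding} gives
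\begin{equation}\label{eq:coercive}
\Lambda_{k+n\ell}\preceq C_{k,n}\,L^n\Lambda_kL^n\qquad(k,n\geq0).
\end{equation}
\end{Remark}

\section{Positive Functionals and Flat Bundles}\label{sec:functionals}
A \textit{positive functional} is a linear functional on the operators from $E$ to $E$ that is nonnegative on sums of squares. No continuity is assumed. A smooth section $u$ of $E\otimes\cF$ defines the positive functional $\phi_u(H)=\langle Hu,u\rangle$. We prove a partial converse. The estimate in the first step is Nelson's analytic domination argument \cite{Nel}, compare also \cite{KN}. The continuation argument in the third step is modelled on that of Calabi \cite{Cal}.

\begin{Thm}\label{thm:integrate}
Let $L$ be an analytic operator from $E$ to $E$ of even order $\ell>0$ such that $L^*L$ has formally positive principal symbol. Let $\phi$ be a positive functional with
\[\phi\big((L^k)^*L^k\big)\leq CR^{2k}\quad\text{for all }k\geq0\]
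and some $C,R>0$. Then $\phi=\phi_u$ for an analytic section $u$ of $E\otimes\cF$ and some flat bundle $\cF$. Moreover, $\cF$ can be chosen such that the sections $Au$, where $A$ runs through the rows, are dense in $C^\infty(\cF)$.
\end{Thm}

\begin{proof}
We may assume that $E$ is trivial. Indeed, extend $L$ to $E\oplus E^\perp$ by $\Lambda_{\ell/2}$ on the second summand and consider $H\mapsto\phi(\iota^*H\iota)$. This functional vanishes on $1-\iota\iota^*$, so a section representing it takes values in $E\otimes\cF$.

Put $\|A\|=\phi(A^*A)^{1/2}$. This is a seminorm on the operators from $E$ to any fixed bundle. By Lemmas \ref{lem:bounds} and \ref{lem:garding} we have
\[\|FA\|\leq\sup|F|\cdot\|A\|,\qquad\|\nabla_\ell A\|\leq C_0(\|LA\|+\|A\|),\]
where $F$ is a bundle map and, in the second inequality, $A$ has target $E$.

\textit{Step 1: growth of derivatives.} In an analytic chart, the commutator with $X_i$ acts on the coefficients of an operator of order at most $\ell$ as a first order operator with analytic coefficients. By Cauchy's estimates and a partition of unity, there is thus a constant $K$ with the following property. For $j\geq1$, every $j$-fold iterated commutator of $L$ with the $X_i$ has the form $F\nabla_\ell$ with $\sup|F|\leq K^jj!$.

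Let $a(n,k)=\max_{|\alpha|=n}\|\nabla_\ell X^\alpha L^k\|$. Expanding $X^\alpha L-LX^\alpha$ by the Leibniz rule, we find for $n\geq1$ that
\[a(n,k)\leq C_0\Big(a(n-1,k+1)+a(n-1,k)+\sum_{j=1}^n\binom njK^jj!\,a(n-j,k)\Big).\]
Put $b_n=\sup_kR^{-k}a(n,k)/n!$. Then $b_0$ is finite by assumption, and
\[b_n\leq C_0\Big((R+1)b_{n-1}+\sum_{j=1}^nK^jb_{n-j}\Big).\]
By induction $b_n\leq b_0D^n$ if $D$ is large enough. Hence $\|X^\alpha\|\leq C^{|\alpha|+1}|\alpha|!$ for all $\alpha$.

\textit{Step 2: densities.} For rows $A,B$ the map $f\mapsto\phi(B^*fA)$ is a measure $k_{A,B}$ on $M$ of total variation at most $\|A\|\|B\|$. We regard it as a generalized function. For a real vector field $X$, the operator $X^*\circ f+f\circ X$ is multiplication by the function $X^*f$. Therefore
\begin{equation}\label{eq:leibniz}
Xk_{A,B}=k_{XA,B}+k_{A,XB}.
\end{equation}
All derivatives of $k_{A,B}$ are thus measures, and $k_{A,B}$ is a smooth function. Let $A=X^\alpha\iota_i$ and $B=X^\beta\iota_j$. Step 1, \eqref{eq:leibniz} and the Sobolev embedding for $L^1$ derivatives give
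\begin{equation}\label{eq:analytic}
\sup|X^\gamma k_{A,B}|\leq C^{N+1}N!,\qquad N=|\alpha|+|\beta|+|\gamma|.
\end{equation}
Near a point $x$ choose a frame among the $X_i$, and use the analytic coordinates $s\mapsto\exp(X_s)x$, where $X_s=\sum s_iX_i$ is summed over this frame. Taylor's formula along the flow of $X_s$ and \eqref{eq:analytic} show that these functions $k_{A,B}$ are analytic.

\textit{Step 3: the flat bundle.} For each $x$, the form $k_{A,B}(x)$ on the space of rows is positive semidefinite. Let $\cH_x$ be the associated Hilbert space and $[A]_x$ the class of $A$. Since $[fA]_x=f(x)[A]_x$, there is a unique formal power series $u_x$ at $x$, with coefficients in $\cH_x^r$, such that $(Au_x)(x)=[A]_x$ for all rows $A$. In the above coordinates its part of degree $j$ has components $[X_s^j\iota_i]_x/j!$. By \eqref{eq:analytic} the norm of $[X^\alpha\iota_i]_x$ is at most $C^{|\alpha|+1}|\alpha|!$. So $u_x$ converges on a connected neighbourhood $\Omega_x$ of $x$. We claim that
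\[k_{A,B}(y)=\big\langle(Au_x)(y),(Bu_x)(y)\big\rangle\qquad(y\in\Omega_x).\]
For $A=X^\alpha\iota_i$ and $B=X^\beta\iota_j$ both sides are analytic, and by \eqref{eq:leibniz} they have the same derivatives at $x$. The general case follows by sesquilinearity over $C^\infty(M)$.

Hence $[A]_y\mapsto(Au_x)(y)$ defines an isometry $\theta_{x,y}\colon\cH_y\to\cH_x$. A vector orthogonal to its image is, by analyticity, orthogonal to all values of the components of $u_x$. It is then orthogonal to all $[A]_x$. So $\theta_{x,y}$ is unitary. The functions $u_x$ and $\theta_{x,y}u_y$ have the same Taylor series at $y$, which implies $\theta_{x,z}=\theta_{x,y}\theta_{y,z}$ for $z$ near $y$. Thus the transition maps $\theta_{x,z}\theta_{x',z}^{-1}$ are locally constant in $z$, and the spaces $\cH_z$ form a flat bundle $\cF$. The $u_x$ define an analytic section $u$ with $(Au)(z)=[A]_z$. Integration gives $\phi(B^*A)=\langle Au,Bu\rangle$. Since $H=\sum\iota_i^*(\iota_iH)$ for every $H$, we have $\phi=\phi_u$.

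\textit{Step 4: density.} Let $\Omega$ be a small coordinate ball on which $\cF$ is trivialized. For $z\in\Omega$ and $\chi\in C_c^\infty(\Omega)$, the sections
\[y\mapsto\chi(y)\sum_{|\mu|\leq j}\frac{(z-y)^\mu}{\mu!}\,\partial^\mu(\iota_iu)(y)\]
have the form $Au$. They converge in $C^\infty$ to $y\mapsto\chi(y)(\iota_iu)(z)$, because $u$ extends holomorphically to a polydisc much larger than $\Omega$. The vectors $(\iota_iu)(z)$ span a dense subspace of the fibre. A partition of unity finishes the proof.
\end{proof}

\section{A Nullstellensatz}\label{sec:null}
Our first application says that the absence of solutions of an analytic elliptic system, with coefficients in all flat bundles, has a sum of squares certificate.

\begin{Thm}\label{thm:null}
Let $S$ be a column of analytic operators on $E$, one of which has positive order and injective principal symbol. Assume that for every flat bundle $\cF$ the only smooth section of $E\otimes\cF$ with $Su=0$ is zero. Then for every $k$ there is an operator $A$ with
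\[\Lambda_k\preceq(AS)^*(AS).\]
\end{Thm}

\begin{proof}
Let $S_1$ be the distinguished entry and $\sigma$ its principal symbol. Put $L=\Lambda_nS_1^*S_1$. The principal symbol of $L^*L$ is $|\xi|^{4n}(\sigma^*\sigma)^2$. By Lemma \ref{lem:symbol} we can fix $n$ such that it is formally positive. Lemma \ref{lem:garding} then gives, for all $k$,
\begin{equation}\label{eq:nullbound}
\Lambda_k\preceq C_k(L^*\Lambda_kL+1).
\end{equation}
Let $\mathcal N$ be the real vector space of all operators $AS+S^*A^*$. It contains every symmetric left multiple of $S$. Let $\mathcal C$ be the sum of $\mathcal N$ and the cone of sums of squares. By \eqref{eq:nullbound} and Lemma \ref{lem:bounds}, $1$ is an order unit of $\mathcal C$ in the space of all symmetric operators.

Suppose that $-1\notin\mathcal C$. Then there is a positive functional $\phi$ with $\phi(1)=1$ that vanishes on $\mathcal N$. It vanishes on $(L^k)^*L^k$ for $k\geq1$, so $\phi=\phi_u$ by Theorem \ref{thm:integrate}. But then $\|u\|=1$ and $\|Su\|^2=\phi(S^*S)=0$, a contradiction.

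Hence there is an $A$ with
\[1\preceq AS+S^*A^*\preceq\tfrac12+2(AS)^*(AS).\]
This gives $1\preceq4(AS)^*(AS)$. Substituting into \eqref{eq:nullbound} proves the claim, because $\nabla_kL$ is also a left multiple of $S$.
\end{proof}

We record a counterpart of Ozawa's criterion \cite{Oza} for the Laplace--Beltrami operator. It is not used later.

\begin{Cor}
Let $\Delta=d^*d$ be the Laplacian of an analytic metric on $M$. Then $\pi_1(M)$ has property (T) if and only if $C\Delta^3(1+\Delta)^{2N}-\Delta$ is a sum of squares for some $C$ and $N$.
\end{Cor}

\begin{proof}
Property (T) implies that the first cohomology of every unitary representation vanishes \cite[\S 2.12]{BHV}. So harmonic one-forms with values in a flat bundle are exact, hence zero. Theorem \ref{thm:null} and \eqref{eq:coercive}, applied to the Laplacian $\Delta_1$ on one-forms, give $1\preceq C\Delta_1^2(1+\Delta_1)^{2N}$. Now multiply by $d^*$ and $d$.

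Conversely, the identity confines the spectrum of $\Delta$ on every flat bundle to $\{0\}\cup[\epsilon,\infty)$ for some $\epsilon>0$. By a partition of unity, almost invariant vectors of a representation give sections with $\|du\|/\|u\|\to0$. Then $0$ is an isolated point of the spectrum. So there is a nonzero flat section, that is, an invariant vector.
\end{proof}

\section{A Positivstellensatz}\label{sec:positiv}
Throughout this section $L$ is an admissible operator of order $\ell$. We consider maps on smooth sections of the forms $AL^{-n}$ and $L^{-n}HL^{-n}$, where $A$ and $H$ are operators. We call them \textit{right fractions} and \textit{two-sided fractions}. Their orders $\ord A-n\ell$ and $\ord H-2n\ell$ do not depend on the representation. If $A$ and $B$ are right fractions with the same target, then $B^*A$ is a two-sided fraction. We never multiply arbitrary fractions, so no Ore condition is needed.

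\begin{Def}
For symmetric two-sided fractions we write $H\tle H'$ if $L^n(H'-H)L^n$ is a sum of squares of operators for some $n$, and hence for all large $n$.
\end{Def}

\begin{Remark}\label{rem:fractions}
Let $f$ be a real Laurent polynomial. The following rules are consequences of the definition, Lemma \ref{lem:bounds} and Remark \ref{rem:admissible}.
\begin{enumerate}[(i)]
\item We have $A^*A\tge0$ for every right fraction $A$. Thus \eqref{eq:cs} holds for right fractions.
\item If $H\tge0$, then $f(L)Hf(L)\tge0$.
\item If $f\geq0$ on $[1,\infty)$, then $f(L)\tge0$.
\item If $H$ has order at most $2k$, where $k\geq0$, then $H\tle C\Lambda_k$ for some $C$.
\end{enumerate}
\end{Remark}

\begin{Thm}\label{thm:positiv}
Let $P$ be a symmetric operator on $E$ with smooth coefficients and positive definite principal symbol. Assume that there is an $\epsilon>0$ such that
\[\langle Pu,u\rangle\geq\epsilon\|u\|^2\]
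for all flat bundles $\cF$ and all smooth sections $u$ of $E\otimes\cF$. Then $L^nPL^n$ is a sum of squares for all large $n$.
\end{Thm}

\begin{proof}
The hypothesis passes from $P$ to $LPL$, so we may assume that the order $2m$ of $P$ is at least $\ell$. By Lemmas \ref{lem:symbol} and \ref{lem:garding}, and since $1\preceq L^{2N}$, there are $N$ and $c>0$ with
\begin{equation}\label{eq:shifted}
\Lambda_{m+N\ell}\preceq C\,L^N(P+c)L^N.
\end{equation}
Hence $\Lambda_m\tle C(P+c)$. So $P+c$ is an order unit for $\tle$ in the space of symmetric two-sided fractions of order at most $2m$.

Suppose that $P\tge0$ fails. Then there is a functional $\phi$ on this space, monotone for $\tle$, with $\phi(P)\leq0<\phi(P+c)$. In particular $\phi(1)>0$. We normalize $\phi(1)=1$ and extend $\phi$ complex linearly. Let $\mathcal M$ be the space of right fractions $AL^{-n}$ of order at most $m$, where $A$ is a row. Let $\cH$ be the Hilbert space obtained from $\mathcal M$ with the form $\langle A,B\rangle=\phi(B^*A)$. We will show that $\phi(P)\geq\epsilon$.

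\textit{Step 1: a spectral measure.} By Remark \ref{rem:fractions}(iii) there is a probability measure $\mu$ on $[0,1]$ with $\phi(h(L^{-1}))=\int h\,d\mu$ for all polynomials $h$. Since $(1-t)^j\leq1/(jt)$ on $(0,1]$, the same rule gives $\int(1-t)^jd\mu\leq\phi(L)/j$. Thus $\mu(\{0\})=0$.

\textit{Step 2: a frequency cutoff.} Fix $0<\tau<1$. Given a row $A$ of any order, choose $n$ such that $AL^{-n}$ has order at most zero. By Remark \ref{rem:fractions} we have
\[\|AL^{-n}h(L^{-1})\|_{\cH}^2\leq C\int h^2d\mu\]
for all real polynomials $h$. Choose real polynomials $h_j$ converging in $L^2(\mu)$ to the function that is $t^{-n}$ on $[\tau,1]$ and zero elsewhere. Then
\[A_\tau=\lim_jAL^{-n}h_j(L^{-1})\]
exists in $\cH$. It is independent of the $h_j$. It is also independent of $n$, since multiplying a sequence for $n+1$ by $t$ gives one for $n$.

Let $D$ be a scalar operator, and let $B$ and $DB$ lie in $\mathcal M$. Then
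\begin{equation}\label{eq:adjoint}
\langle A_\tau,DB\rangle=\langle(D^*A)_\tau,B\rangle,
\end{equation}
because for large $n$ both sides are the limit of $\phi(B^*D^*AL^{-n}h_j(L^{-1}))$. A second passage to the limit gives $\langle A_\tau,(DB)_\tau\rangle=\langle(D^*A)_\tau,B_\tau\rangle$ for all rows $A,B$. It follows that the functional
\[\phi_\tau(H)=\sum_i\langle(\iota_iH)_\tau,(\iota_i)_\tau\rangle\]
satisfies $\phi_\tau(B^*A)=\langle A_\tau,B_\tau\rangle$. So it is a positive functional, defined on operators of all orders, and
\[\phi_\tau(L^{2k})=\int_{[\tau,1]}t^{-2k}d\mu\leq\tau^{-2k}.\]
Theorem \ref{thm:integrate} provides $\cF$ and $u$ with $\phi_\tau=\phi_u$. The map $Au\mapsto A_\tau$ extends to an isometry $V\colon L^2(\cF)\to\cH$.

\textit{Step 3: projection to the flat bundle.} Let $v$ be the $L^2$ section of $\C^r\otimes\cF$ with components $v_i=V^*(\iota_iL^{-N})$. Let $D$ be a scalar operator of order at most $m+N\ell$. By \eqref{eq:adjoint}, every row $A$ satisfies
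\[\langle Au,V^*(D\iota_iL^{-N})\rangle=\langle(D^*A)_\tau,\iota_iL^{-N}\rangle=\langle D^*Au,v_i\rangle.\]
The sections $Au$ are dense in $C^\infty(\cF)$. Therefore $Dv_i=V^*(D\iota_iL^{-N})$ in the sense of distributions. Applying this to the entries of $1-\iota\iota^*$ shows that $v$ is a section of $E\otimes\cF$. We conclude that $v$ lies in the Sobolev space $H^{m+N\ell}$, and that
\[Bv=V^*(BL^{-N})\]
for all rows $B$ of order at most $m+N\ell$.

By \eqref{eq:shifted} we can write $L^N(P+c)L^N=\sum B_j^*B_j$ with such rows. Since $V^*$ is a contraction,
\[\phi(P)+c=\sum_j\|B_jL^{-N}\|_{\cH}^2\geq\sum_j\|B_jv\|^2\geq(\epsilon+c)\|L^Nv\|^2.\]
The last inequality holds for smooth sections by hypothesis, and for $v$ by their density in $H^{m+N\ell}$. The components of $L^Nv$ are the $V^*\iota_i$, so
\[\langle u,L^Nv\rangle=\sum_i\langle(\iota_i)_\tau,\iota_i\rangle=\mu([\tau,1])=\|u\|^2.\]
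Hence $\|L^Nv\|^2\geq\mu([\tau,1])$, and $\phi(P)+c\geq(\epsilon+c)\mu([\tau,1])$. Letting $\tau\to0$ and using Step 1 we get $\phi(P)\geq\epsilon$, a contradiction.
\end{proof}

\begin{Remark}
An admissible operator is bijective on the smooth sections of every $E\otimes\cF$. So if $L^nPL^n$ is a sum of squares, then $P$ is nonnegative on every $E\otimes\cF$. For symmetric $P$ with positive definite principal symbol it follows that $\sup\{\lambda:P\tge\lambda\}$ is exactly the infimum of the spectra of $P$ on all flat bundles.
\end{Remark}

The flat bundles cannot be avoided by choosing other elliptic denominators.

\begin{Example}\label{exp:betti}
Let $b_1(M)>0$. Choose a closed real one-form $\omega$ with a period outside $2\pi\Z$. Then $d+i\omega$ is injective on functions, so
\[P=(d+i\omega)^*(d+i\omega)-\epsilon\]
is strictly positive for small $\epsilon>0$. Suppose that $Q^*PQ$ is a sum of squares with $Q$ elliptic and bijective. For an operator $A$ put $A_t=e^{-itf}Ae^{itf}$, where $f$ is a local primitive of $\omega$. For real $t$ this respects products and adjoints, so $Q_t^*P_tQ_t$ is nonnegative. The family $Q_t$ is polynomial in $t$ with constant principal symbol. By the analytic Fredholm theorem it is bijective outside a discrete set. Hence $P_t$ is nonnegative for a dense set of real $t$, and thus for all of them. But $P_{-1}=d^*d-\epsilon$ is negative on the constants.
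\end{Example}

\section{Operators with a Kernel}\label{sec:kernel}
To remove the strict positivity we work relative to the left ideal of operators that kill the kernel. It plays the part of the augmentation ideal in \cite{NT,Oza}.

Until further notice $M$ is simply connected, so that all flat bundles are trivial. We fix a finite dimensional space $\cU$ of analytic sections of $E$. Let $\underline{\cU}$ be the trivial bundle with fibre $\cU$, equipped with the $L^2$ product. We have analytic bundle maps $U$ and $W_k$ on $\underline{\cU}$, given at $x$ by
\[U(u)=u(x),\qquad W_k(u)=(\nabla_ku)(x).\]
A nonzero analytic section does not vanish to infinite order at any point. By compactness we can therefore fix an odd number $s$ such that $W=W_{s-1}$ is injective everywhere. Put
\[\Gamma=(W^*W)^{-1}W^*\nabla_{s-1},\qquad J=\nabla_s-W_s\Gamma,\qquad T=J^*J,\qquad L=1+T.\]
These operators are analytic. The operator $\Gamma$ sends $u\in\cU$ to the constant section $u$ of $\underline{\cU}$, so $J$ kills $\cU$. Since $J$ has the same principal symbol as $\nabla_s$, the operator $L$ is admissible of order $2s$. From now on $\tle$ refers to this $L$.

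\begin{Lemma}\label{lem:division}
Let $A$ be an operator of order at most $j$, where $j\geq s$, that kills $\cU$. Then $A=BJ$ with $\ord B\leq j-s$. If $A$ is analytic, $B$ can be chosen analytic.
\end{Lemma}

\begin{proof}
Write $A=B\nabla_s$ as in Remark \ref{rem:factor}. Then $A-BJ=BW_s\Gamma$. If $j=s$, then $B$ is a bundle map, and $BW_s=0$ because $A$ kills $\cU$. If $j>s$, then $A-BJ$ kills $\cU$ and has order at most $j-1$, and we conclude by induction.
\end{proof}

In particular there are analytic operators $B_0$ and $B_1$ with
\begin{equation}\label{eq:generators}
1-U\Gamma=B_0J,\qquad d\Gamma=B_1J.
\end{equation}
If $Ju=0$, then $\Gamma u$ is constant and $u=U\Gamma u$. So $\ker J=\ker T=\cU$. The next lemma is a certificate for the spectral gap of $T$.

\begin{Lemma}\label{lem:gap}
If $A$ kills $\cU$, then $A^*A\preceq CT^2L^{2N}$ for some $C$ and $N$.
\end{Lemma}

\begin{proof}
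Let $F$ be the target of $J$, a trivial bundle, and let $\Lambda_s^F$ be the operator $\Lambda_s$ on $F$. The composition $JU$ kills the constant sections, so $JU=B_2d$ with $B_2$ analytic. The operator $\Lambda_s^FJ-JT$ kills $\cU$ and has order at most $3s-1$. By Lemma \ref{lem:division} it equals $B_3J$, where $B_3$ is analytic of order at most $2s-1$. Consider the following column of operators on $F$ and its product with $J$:
\[S=\begin{pmatrix}\Lambda_s^F-B_3\\dB_1\\1-JB_0-B_2B_1\\J^*\end{pmatrix},\qquad SJ=\begin{pmatrix}JT\\0\\0\\T\end{pmatrix}.\]
The first entry of $S$ is elliptic. Let $Sy=0$. By the second entry, $B_1y$ is a closed one-form, so $B_1y=dw$. By the third, $y=J(B_0y+Uw)$. By the fourth, $y$ is orthogonal to the image of $J$. Hence $y=0$.

As all flat bundles are trivial, Theorem \ref{thm:null} applies to $S$. Write $A=BJ$. Then $B^*B\preceq(A'S)^*(A'S)$ for some $A'$. Since $A'SJ$ has the form $A''T$, we obtain
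\[A^*A\preceq T(A'')^*A''T\preceq C\,TL^{2N}T\]
from Lemma \ref{lem:bounds} and \eqref{eq:coercive}.
\end{proof}

\begin{Lemma}\label{lem:twosided}
If $D$ is symmetric and kills $\cU$, then $D=J^*A$ for an operator $A$ that kills $\cU$.
\end{Lemma}

\begin{proof}
The composition $DU$ kills the constant sections and is therefore a left multiple of $d$. Taking adjoints, we find an operator $Z$ with $U^*D=d^*Z$. For $u\in\cU$ the $\cU$-valued one-form $Zu$ is coclosed. Since $b_1(M)=0$, Hodge theory gives $Zu=d^*\beta(u)$ with a two-form $\beta(u)$ that depends linearly on $u$. Regard $\beta$ as a bundle map on $\underline{\cU}$, and replace $Z$ by $Z-d^*\beta\Gamma$. Then still $U^*D=d^*Z$, and now $Z$ kills $\cU$. By \eqref{eq:generators},
\[D=(1-U\Gamma)^*D+(d\Gamma)^*Z=J^*(B_0^*D+B_1^*Z).\qedhere\]
\end{proof}

\begin{Prop}\label{prop:kernel}
Let $P$ be a nonnegative operator with positive definite principal symbol and kernel $\cU$. Assume that $\ord P=2s(q+1)$ for an integer $q\geq0$. Then $L^nPL^n$ is a sum of squares for all large $n$.
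\end{Prop}

\begin{proof}
The operators $P$ and $TL^q$ are symmetric, have the same order and kill $\cU$. On $\cU^\perp$ the quadratic form of $P$ dominates a positive multiple of the squared norm of $H^{s(q+1)}$. Hence $D=P-\delta TL^q$ is nonnegative for some $\delta>0$. For every $\epsilon>0$, Theorem \ref{thm:positiv} gives
\[D+\epsilon L^{q+1}\tge0.\]
We have to trade the error term for one that vanishes on $\cU$. By Lemmas \ref{lem:twosided} and \ref{lem:gap} we have $D=J^*A=A^*J$ with $A^*A\preceq CT^2L^{2N}$. For an integer $a>N$ put
\[e=L^{-a},\qquad g=1-e.\]
For $t\geq0$ we have the elementary inequalities
\[\big(1-(1+t)^{-a}\big)^2\leq\frac{at}{1+t},\qquad t(1+t)^{2N-2a}\leq\frac1{2(a-N)}.\]
By Remark \ref{rem:fractions} the first of them implies
\[gDg\tge-\epsilon g^2L^{q+1}\tge-\epsilon a\,TL^q.\]
By \eqref{eq:cs} and the second one we have, for every $\eta>0$,
\begin{align*}
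D-gDg&=\tfrac12\big((Ae)^*J(1+g)+(J(1+g))^*Ae\big)\\
&\tge-\tfrac\eta2(1+g)^2T-\tfrac C{2\eta}T^2L^{2N-2a}\\
&\tge-\Big(2\eta+\frac C{4\eta(a-N)}\Big)TL^q.
\end{align*}
Adding up, we arrive at
\[P\tge\Big(\delta-2\eta-\frac C{4\eta(a-N)}-\epsilon a\Big)TL^q.\]
Choose first $\eta$, then $a$ and finally $\epsilon$ so that the bracket is positive. Then $P\tge0$.
\end{proof}

We now drop the standing assumptions of this section. What remains is to move an arbitrary kernel to an analytic one and, at the same time, to get rid of negative eigenvalues on the universal cover.

\begin{Thm}\label{thm:main}
Assume that $M$ has finite fundamental group. An elliptic differential operator $P$ on $E$ is nonnegative if and only if there is an elliptic differential operator $Q$, bijective on $C^\infty(E)$, such that $Q^*PQ$ is a sum of squares.
\end{Thm}

\begin{proof}
The condition is clearly sufficient. Let $P$ be nonnegative. Then $P$ is symmetric, and testing on oscillating sections shows that its principal symbol is positive semidefinite. By ellipticity the symbol is positive definite, so the order is an even number $2m$. If $m=0$, then $P$ has a smooth square root. Let $m>0$.

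We lift all data to the universal cover $\pi\colon\tilde M\to M$, a closed manifold with finite deck group $G$. Let $\tilde P$ be the lift of $P$, and let $\cK$ be the sum of its eigenspaces with eigenvalues at most zero. This is a finite dimensional $G$-invariant space. For $k\in\cK$ let $k^G$ be the average of $k$ over $G$. Since $P$ is nonnegative on $M$, we have $\tilde Pk^G=0$. The spectrum of $\tilde P$ is discrete and bounded below. We can thus fix $0<\theta<1$ such that
\begin{equation}\label{eq:angle}
\langle\tilde Pw,w\rangle>0\quad\text{if }w\neq0\text{ and }|\langle w,k\rangle|\leq2\theta\|w\|\|k\|\text{ for all }k\in\cK.
\end{equation}
The eigensections of the analytic elliptic operator $\Lambda_1$ on $\tilde M$ are analytic. Choose a spectral projection $\Pi$ of $\Lambda_1$ of finite rank with $\|k-\Pi k\|\leq\theta\|k\|$ on $\cK$. It commutes with $G$ and is injective on $\cK$. Put $\cU=\Pi\cK$ and construct $s,\Gamma,J,L$ on $\tilde M$ as above. If $G$ acts diagonally on $\underline{\cU}$, these operators are equivariant.

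Let $K$ be the equivariant bundle map on $\underline{\cU}$ that sends the constant section $\Pi k$ to $k^G$. As $s$ is odd, there is a $j\geq0$ such that $s$ divides $m+2j$. Put
\[T_j=J^*\Lambda_jJ,\qquad Q_0=tT_j+K\Gamma,\qquad P'=Q_0^*\tilde PQ_0,\]
where $\Lambda_j$ acts on the target of $J$ and $t$ is a large real number. The operator $Q_0$ is equivariant with principal symbol $t|\xi|^{2s+2j}$, and $Q_0\Pi k=k^G$. In particular $P'$ kills $\cU$. Its principal symbol is positive definite, and its order $2m+4s+4j$ is divisible by $2s$.

Let $v\neq0$ be a smooth section orthogonal to $\cU$, and let $w=Q_0v$. The operator $T_j$ is symmetric and elliptic with kernel $\cU$. Hence $T_jv$ is nonzero and orthogonal to $\cU$, and $\|K\Gamma v\|\leq C\|T_jv\|$ with $C$ independent of $v$. So $\|w\|\geq(t-C)\|T_jv\|$, while the projection of $w$ to $\cU$ has norm at most $C\|T_jv\|$. Fix $t$ with $C\leq\theta(t-C)$. Then $w\neq0$, and for $k\in\cK$ we have
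\[|\langle w,k\rangle|\leq|\langle w,\Pi k\rangle|+|\langle w,k-\Pi k\rangle|\leq2\theta\|w\|\|k\|.\]
By \eqref{eq:angle} we get $\langle P'v,v\rangle>0$. Thus $P'$ is nonnegative with kernel $\cU$. Proposition \ref{prop:kernel} gives $L^nP'L^n=A^*A$ for some $n$ and some operator $A$ on $\tilde M$.

The kernel of $Q_0$ lies in $\ker P'=\cU$. It therefore consists of the $\Pi k$ with $k^G=0$ and contains no nonzero invariant section. So $Q_0$ descends to an injective elliptic operator on $M$. This operator is symmetric up to terms of lower order, so it has index zero and is bijective. The operator $L$ descends to a bijective elliptic operator as well. Let $Q$ be the operator on $M$ induced by $Q_0L^n$. For $u\in C^\infty(E)$ we have
\[|G|\cdot\langle Q^*PQu,u\rangle=\|A(u\circ\pi)\|^2.\]
The map $u\mapsto A(u\circ\pi)$ is a differential operator on $M$ with values in the direct image of the target of $A$, which is a hermitian bundle of finite rank. Hence $Q^*PQ$ is a sum of squares.
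\end{proof}

\begin{thebibliography}{99}
\bibitem{Art} E. Artin, \textit{\"Uber die Zerlegung definiter Funktionen in Quadrate}, Abh. Math. Sem. Univ. Hamburg 5 (1927).
\bibitem{BN} U. Bader and P. W. Nowak, \textit{Group algebra criteria for vanishing of cohomology}, J. Funct. Anal. 279 (2020).
\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \textit{Kazhdan's Property (T)}, Cambridge University Press, 2008.
\bibitem{Cal} E. Calabi, \textit{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953).
\bibitem{DAn} J. P. D'Angelo, \textit{Holomorphic factorization of matrices of polynomials}, arXiv:math/9708201.
\bibitem{Gra} H. Grauert, \textit{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958).
\bibitem{Has} M. B. Hastings, \textit{Perturbation theory and the sum of squares}, arXiv:2205.12325.
\bibitem{KN} T. Kotake and M. S. Narasimhan, \textit{Regularity theorems for fractional powers of a linear elliptic operator}, Bull. Soc. Math. France 90 (1962).
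\bibitem{Kum} M. Kummer, \textit{Determinantal representations and B\'ezoutians}, Math. Z. 285 (2017).
\bibitem{Nah} J. Nahas, \textit{On the Positivstellensatz for enveloping algebras}, arXiv:1101.4526.
\bibitem{Nel} E. Nelson, \textit{Analytic vectors}, Ann. of Math. 70 (1959).
\bibitem{NT} T. Netzer and A. Thom, \textit{Real closed separation theorems and applications to group algebras}, Pacific J. Math. 263 (2013).
\bibitem{Oza} N. Ozawa, \textit{Noncommutative real algebraic geometry of Kazhdan's property (T)}, J. Inst. Math. Jussieu 15 (2016).
\bibitem{Rez} B. Reznick, \textit{Uniform denominators in Hilbert's seventeenth problem}, Math. Z. 220 (1995).
\bibitem{SS} Y. Savchuk and K. Schm\"udgen, \textit{Positivstellens\"atze for algebras of matrices}, Linear Algebra Appl. 436 (2012); arXiv:1004.1529.
\bibitem{SH} C. W. Scherer and C. W. J. Hol, \textit{Matrix sum-of-squares relaxations for robust semi-definite programs}, Math. Program. 107 (2006).
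\bibitem{S1} K. Schm\"udgen, \textit{A strict Positivstellensatz for the Weyl algebra}, Math. Ann. 331 (2005).
\bibitem{S2} K. Schm\"udgen, \textit{A strict Positivstellensatz for enveloping algebras}, Math. Z. 254 (2006).
\bibitem{S3} K. Schm\"udgen, \textit{Noncommutative real algebraic geometry: some basic concepts and first ideas}, in: Emerging Applications of Algebraic Geometry, Springer, 2009; arXiv:0709.3170.
\bibitem{S4} K. Schm\"udgen, \textit{Algebras of fractions and strict Positivstellens\"atze for $*$-algebras}, J. Reine Angew. Math. 647 (2010).
\end{thebibliography}

\end{document}
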